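\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{\bf Amplification and Instability of Isothermal Plasma Waves in Gravitomagnetic Planar Analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study waves in the isothermal wind of the Kerr planar analogue without assuming short wavelength or negligible plasma inertia. Exact winds are constructed, and their perturbed GRMHD equations are reduced to one wave equation coupled to two transport equations. The coupling vanishes for waves which corotate with the field lines. We prove that these waves are amplified, at every wavelength, if and only if both the inflow and the outflow become super-Alfv\'enic. This can happen for arbitrarily weak rotation, without an ergoregion. We also obtain the reflection coefficient of long waves in closed form and prove that winds beyond an explicit threshold are unstable.
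\end{abstract}

\section{Introduction}

A wave sent towards a rotating black hole can return with more energy than it carried in. An astrophysical black hole is surrounded by magnetized plasma, so the wave has to cross a wind on its way in and out. It is therefore important to know whether amplification survives in the wind, how large it is, and whether the wind is stable against such disturbances.

These questions are conveniently posed in the 3+1 formalism \cite{ADM,TPM}. Zhang \cite{Z1,Z2} wrote general relativistic magnetohydrodynamics (GRMHD) in this form and introduced a planar analogue of the Kerr spacetime, in which plasma is created on a sheet and flows away on both sides. He integrated the perturbation equations of a cold wind numerically and found an outflow of energy for particular frequencies and wave numbers.

Stationary energy extraction is understood both for force-free fields \cite{BZ} and with plasma inertia \cite{Tak}. The analytic theory of wave amplification is mostly force-free. Uchida \cite{U} and van Putten \cite{vP} discussed fast waves, while Noda et al. \cite{N1,N2} treated Alfv\'en waves. Inertia was included by Noda, Nambu and Takahashi \cite{N3} for a Newtonian inflow in the eikonal limit, which does not determine the gain. A related classical effect is the over-reflection of sound by a vortex sheet, found by Miles and Ribner \cite{Mi}.

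Mackay et al. \cite{M} found vacuum waves with negative phase velocity, a property of the Veselago medium \cite{V}, in the Kerr ergosphere. Komissarov \cite{K} identified them with waves of negative energy. Sharif and Sheikh \cite{S1} examined the isothermal plasma in the planar analogue by solving a local dispersion relation numerically, for one direction of the wave vector and away from the layer in which the flow varies. They concluded that negative phase velocity requires rotation, that energy extraction is possible, and that waves cannot leave the pair production region towards the outer end. Their later calculation with complex wave numbers \cite{S2} indicated that some waves can leave. A local analysis does not connect the two ends of the magnetosphere, and neither paper gives a reflection coefficient.

Here we treat the global problem for the same spacetime, equation of state and polarization. There are three objectives:
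\begin{enumerate}
\item To give a necessary and sufficient condition for the amplification of corotating waves, valid at all wavelengths and with full plasma inertia, and to relate it to negative phase velocity.
\item To find the reflection coefficient of long waves of any phase velocity.
\item To give an explicit criterion for instability of the wind.
\end{enumerate}
To our knowledge, these results and the exact reduction on which they rest are new.

Section \textbf{2} describes the model. Section \textbf{3} gives the winds and the conditions at the pair production sheet. The perturbed equations are reduced in Section \textbf{4} and solved in Section \textbf{5}. The last section discusses the results and their limits. Two appendices contain the algebra.

\section{Mathematical Framework}

This section fixes the spacetime and the equations of the plasma.

\subsection{Model Spacetime}

The planar analogue of the Kerr metric is \cite{Z2}
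\begin{equation}
ds^2=-dt^2+(dx+\beta(z)dt)^2+dy^2+dz^2 .
\end{equation}
The coordinates $x$ and $z$ play the roles of azimuth and radius, with the hole at $z=-\infty$ and pair production at $z=0$. We allow any smooth non-decreasing shift with $\beta(\infty)=0$ and $\beta'=O(e^{-c|z|})$ for some $c>0$. A prime denotes $d/dz$, and subscripts $\pm$ denote limits at $z=\pm\infty$.

The field lines move with velocity $V_F=-\beta(0)$. We put
\begin{equation}
C=\beta+V_F,\qquad C_*=\max|C_\pm|,
\end{equation}
and assume $C_-<0<C_+$. The choice made in \cite{S1} is $C=\tanh z$.

From now on $x$ stands for the corotating coordinate $x-V_Ft$, which replaces $\beta$ by $C$ in the metric. Energy at infinity refers to the original Killing vector $\xi=\partial_t-V_F\partial_x$.

\subsection{Electrodynamics of Isothermal Plasma}

As in \cite{S1}, nothing depends on $y$, the velocity and magnetic field lie in the $xz$-plane, and isothermal means that $\mu=(\rho+p)/\rho_0$ is constant. The field is then $F=dA\wedge dy$. We measure it in units of the constant background value $B$ of $B_z$, and measure $p$ and $w=\rho+p$ in units of $B^2/4\pi$. With indices running over $(t,x,z)$ and four-velocity $U^a$,
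\begin{equation}\label{T}
T^{ab}=wU^aU^b+pg^{ab}+\nabla^aA\nabla^bA-\tfrac12g^{ab}(\nabla A)^2 .
\end{equation}
The perfect GRMHD equations are
\begin{gather}
U^a\nabla_aA=0,\qquad \nabla_a(wU^a)=0,\qquad U^a\nabla_ap=0,\label{m1}\\
wU^b\nabla_bU_a+\nabla_ap+\Box A\,\nabla_aA=0.\label{m2}
\end{gather}
The first is the perfect MHD condition. The second is conservation of rest-mass, since $w$ is proportional to $\rho_0$. The remaining two follow from $\nabla_aT^{ab}=0$.

\section{Background Flow for Model Spacetime}

We now give the stationary winds and specify how they are perturbed.

\subsection{Flow Quantities}

Let the fiducial observer measure the velocity $V\mathbf{e}_x+u\mathbf{e}_z$, with Lorentz factor $\gamma$, and the field $B(\lambda\mathbf{e}_x+\mathbf{e}_z)$. We write
\[
P=U_x=\gamma V,\qquad U=U^z=\gamma u,\qquad \E=-U_t=\gamma-CP,
\]
so that $\gamma^2=1+P^2+U^2$. A stationary flow has $A=x-\int\lambda\,dz$. For $U\neq0$, Eqs.(\ref{m1})--(\ref{m2}) reduce to the standard integrals \cite{Z2,Tak}
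\begin{equation}\label{int}
P-C\gamma=\lambda U,\qquad m\equiv wU,\ \ \E,\ \ mP-\lambda,\ \ p\quad\text{constant}.
\end{equation}
The profiles of \cite{S1,S2} have constant $\lambda$ and variable $\gamma V$. They do not satisfy Eq.(\ref{int}), so we replace them by exact solutions.

The sheet emits equally to both sides, at the same pressure:
\[
m=\pm\varepsilon,\qquad U=\pm U_0,\qquad \lambda=-\Lambda\qquad\text{at }z=0^\pm,
\]
where $\varepsilon,U_0,\Lambda>0$. Thus $\E^2=1+U_0^2(1+\Lambda^2)$. The square of the comoving magnetic field is $X=1+\lambda^2-C^2$. For $z>0$, Eq.(\ref{int}) is solved by
\begin{gather}
U=\sqrt{\frac{\E^2-1+C^2}{X}},\qquad P=\frac{1+U^2-\E^2}{C\E-\lambda U},\label{UP}\\
\lambda+\Lambda=\varepsilon(P+\Lambda U_0).\label{wind}
\end{gather}
The inflow at $z<0$ is obtained by evaluating this solution at $|C|$ and reversing $U$ and $P$.

The following combinations will be needed:
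\begin{gather}
s=\frac{mU}{X},\qquad N=mU+C^2-1,\qquad f=C+\frac{\lambda\gamma}{U}=\frac{\E P-C}{U^2},\\
Z=\sqrt{1+\frac{w(1+P^2)}{X}},\qquad h_\pm=\mp\left[\frac{f(\lambda+\Lambda)}{X}\right]_\pm,\qquad H=h_++h_- .\label{ZH}
\end{gather}
The fast magnetosonic point is $s=1$. The Alfv\'en point is $N=0$, and the flow is super-Alfv\'enic where $N>0$. By a \emph{wind} we mean a smooth solution with $\lambda<0$, $X>0$ and $s<1$ for $0\le C\le C_*$. The last condition allows fast waves to travel upstream.

\begin{result}\label{R1}
For every shift of Section 2.1, winds with $N(0)<0$ exist sufficiently far along each of the following limits.
\begin{enumerate}
\item[(I)] $\varepsilon\to0$, with $U_0$ and $\Lambda$ fixed and $1+\Lambda^2>C_*^2$. Here $H\to0$, and $N_\pm>0$ if $|C_\pm|\ge1$.
\item[(II)] $\Lambda\to\infty$, with $U_0=\Lambda^{-3}$, $\varepsilon=\kappa\Lambda$ and any fixed $\kappa>0$. Here $H\to0$ and $N_\pm\to\kappa|C_\pm|+C_\pm^2-1$.
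\item[(III)] $\Lambda\to\infty$, with $U_0$ and $\varepsilon$ fixed and $\varepsilon U_0<1$. Here $H\to+\infty$ while $Z_\pm$ stay bounded.
\end{enumerate}
\end{result}
The proof is given in Appendix A.

\subsection{Perturbations and Interface Conditions}

We describe a perturbation by $\delta p$, $\delta\E$ and
\[
\psi=\delta A,\qquad n=\delta(wU)-m\,\partial_x\psi .
\]
Here $n$ is the perturbation of the mass flux per unit magnetic flux. Each variable is an unknown function of $z$ times $e^{i(kx-\varpi t)}$, with $k$ real. The frequency measured at infinity is $\omega=\varpi+kV_F$. We also put
\[
D=U^a\partial_a,\qquad \Phi=\psi'-\frac mX D\psi .
\]

As in \cite{Z2}, the two sides are joined by interface conditions. We assume that the waves do not alter the creation process. The sheet supplies each field line with plasma at a fixed rate, Lorentz factor and pressure, and supplies no net momentum. In addition, $B_z$ and $E_y$ are continuous. Appendix B shows that these requirements amount to
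\begin{equation}\label{jump}
\delta p=\delta\E=n=0\ \text{ at }z=0^\pm,\qquad \psi,\ \Phi\ \text{ continuous at }z=0 .
\end{equation}

\section{Perturbed GRMHD Equations in Isothermal State of Plasma}

The pressure perturbation obeys $D\delta p=0$, so it vanishes by Eq.(\ref{jump}). The remaining linearized equations, derived in Appendix B with every background gradient retained, are
\begin{gather}
\nabla_a(G^{ab}\nabla_b\psi)=J,\qquad G^{ab}=g^{ab}-\frac wXU^aU^b,\label{wave}\\
J=-P'n-m\left(\frac fX\right)'\delta\E+\frac{f\lambda'}{X}\,\partial_t\psi,\label{J}\\
D\,\delta\E=-UP'\,\partial_t\psi,\label{tE}\\
Dn=m\,\partial_t\left[\frac{1+P^2}{U^2}\,\delta\E-\frac fX\,(f\delta\E-D\psi)\right].\label{tn}
\end{gather}
The advantage of these variables is that $\delta\E$ and $n$ are driven only by time derivatives.

For a Fourier mode, $D=U\partial_z-i\nu$ with $\nu=\gamma\varpi-k\lambda U$, and $D\psi=(U\Phi-i\nu\psi)/(1-s)$. Putting $\theta=m\nu/X$, we can write Eq.(\ref{wave}) as
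\begin{gather}
(1-s)\psi'+i\theta\psi=\Phi,\qquad (1-s)\Phi'+i\theta\Phi+Q^2\psi=(1-s)J,\label{ode}\\
Q^2=\frac wX\nu^2+(1-s)\left[(\varpi+Ck)^2-k^2\right].\label{Q}
\end{gather}

Where the flow is uniform, $J=0$. Then $\psi$ is a sum of two fast waves, with $\Phi=\pm iQ\psi$ and $k_z=(-\theta\pm Q)/(1-s)$. Their dispersion relation is the familiar one, $G^{ab}k_ak_b=0$ \cite{An}. The other two solutions have $\psi=0$ and are carried by the fluid.

A fast wave has the averaged energy current
\begin{equation}\label{S}
S^a=\tfrac12\,\omega|\psi|^2G^{ab}k_b .
\end{equation}
This is the canonical current of $-\frac12G^{ab}\nabla_a\psi\nabla_b\psi$ associated with $\xi$. For a plasma at rest, $S^t$ is the sum of the electric, magnetic and kinetic energy densities of the wave. The vector $G^{ab}k_b$ is timelike, and its $t$-component has the sign of the comoving frequency $\omega_c=-U^ak_a$. Hence $S^t$ has the sign of $\omega\omega_c$.

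In the original coordinates, $k_aS^a=0$ reads $\mathbf{k}\cdot\mathbf{S}=\omega S^t$. The phase velocity $\mathbf{v}_p=\omega\mathbf{k}/|\mathbf{k}|^2$ and group velocity $\mathbf{v}_g=\mathbf{S}/S^t$ therefore satisfy
\begin{equation}\label{npv}
\mathbf{v}_p\cdot\mathbf{S}=|\mathbf{v}_p|^2S^t,\qquad \mathbf{v}_p\cdot\mathbf{v}_g=|\mathbf{v}_p|^2 .
\end{equation}
Negative phase velocity, $\mathbf{v}_p\cdot\mathbf{S}<0$, thus means negative energy, as it does in vacuum \cite{K}. The flux used here belongs to the wave, as in \cite{M}, whereas \cite{S1,S2} use the Poynting vector of the background.

Waves of negative energy exist exactly when $\xi$ is spacelike for the inverse of $G^{ab}$, which is $g_{ab}+wU_aU_b/(w+X)$. This gives the relativistic form of the magnetoacoustic ergoregion of \cite{N3},
\begin{equation}\label{ergo}
\beta^2+\frac{w}{w+X}\,\gamma^2(1-\beta V)^2>1 .
\end{equation}

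Finally, we fix the branch of $Q$. As a polynomial in $\varpi$, $Q^2$ has leading coefficient $Z^2$, and it equals $-(1-s)(1-V^2)k^2$ where $\nu=0$. It therefore has real roots $\varpi_1\le\varpi_2$, with the zero of $\nu$ between them. For $\mathrm{Im}\,\varpi\ge0$ we take principal square roots in
\begin{equation}\label{branch}
Q=Z\sqrt{\varpi-\varpi_1}\sqrt{\varpi-\varpi_2},\qquad\text{so that}\qquad \mathrm{Im}\,Q\ge Z\,\mathrm{Im}\,\varpi .
\end{equation}
The inequality follows from $\sin^2\frac12(\chi_1+\chi_2)\ge\sin\chi_1\sin\chi_2$, where $\chi_j=\arg(\varpi-\varpi_j)$.

A real nonzero $Q$ has the sign of $\nu$. So does $\omega_c=(\nu\mp UQ)/(1-s)$ for both waves, because
\[
\nu^2-U^2Q^2=(1-s)\left\{\nu^2-U^2[(\varpi+Ck)^2-k^2]\right\}>0 .
\]
Here we used $\nu\ne0$ and
\[
\nu^2-(1+U^2)[(\varpi+Ck)^2-k^2]=[P(\varpi+Ck)-\gamma k]^2\ge0 .
\]
Since $G^{zb}k_b=\pm Q$, the wave $\Phi=iQ\psi$ travels towards increasing $z$. For imaginary $Q$ it decays in that direction.

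\section{Analytic Solutions}

This section defines the scattering problem and then proves the main results.

\subsection{Conditions at the Two Ends}

By Eq.(\ref{jump}), a perturbation is fixed by $\psi(0)$ and $\Phi(0)$. The vector $Y=(\psi,\Phi,\delta\E,n)$ obeys a linear system $Y'=M(z)Y$ with $M-M_\pm=O(e^{-c|z|})$. The matrices $M_\pm$ are block triangular. Their eigenvalues are the two values of $ik_z$ and the double value $i\nu/U$.

Suppose that $\varpi$ and $Q_\pm$ are real, or that $\varpi$ and $k$ are small. Then $e^{M_\pm z}$ and its inverse are $O(e^{c|z|/4})$, so the equation for $e^{-M_\pm z}Y$ has coefficients of order $e^{-c|z|/2}$. By Gronwall's inequality this vector has a limit $Y_\pm$, which is continuous in the parameters, and $Y-e^{M_\pm z}Y_\pm\to0$. The components $\psi_\pm$ and $\Phi_\pm$ of $Y_\pm$ determine the fast waves at each end.

We require that no wave comes up from the hole, i.e., $\Phi=-iQ_-\psi$ asymptotically at $z=-\infty$. Let $R$ be the ratio of the outgoing to the incoming amplitude at $z=+\infty$. By Eq.(\ref{S}), the gain $\G=|R|^2$ is the ratio of their energy fluxes. We put $\G=\infty$ if there is an outgoing wave without an incoming one.

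\subsection{Results}

We begin with corotating waves, $\omega=kV_F$. For these, Eq.(\ref{Q}) gives
\[
Q^2=k^2[s\lambda^2+(1-s)(C^2-1)]=k^2N,
\]
so an incident wave exists only if $N_+>0$.

\begin{result}\label{R2}
Consider any wind with $N_+>0$, any $k\neq0$ and $\omega=kV_F$. Then $\G>1$ if $N_->0$, and $\G=1$ otherwise. When $N_->0$, the following also hold.
\begin{enumerate}
\item[(a)] The incident wave has positive energy and the transmitted wave has negative phase velocity. The inequality $\G>1$ persists on an open interval of frequencies around $kV_F$.
\item[(b)] If $N_+=N_-$, then
\begin{equation}\label{bound}
\G\ \ge\ \coth^2\left(\frac{|k|}{2\sqrt{N_+}}\int_{-\infty}^{\infty}\frac{|N_+-N|}{1-s}\,dz\right).
\end{equation}
In particular, $\G\to\infty$ as $k\to0$.
\item[(c)] If $\beta=\tanh z-1$, then in the limit (I), with $k$ fixed,
\begin{equation}\label{tanh}
\G-1=\frac{\varepsilon\E}{\Lambda}\,\frac{\pi^2k^2}{\cosh^2\big(\pi\sqrt{k^2-1/4}\big)}\,[1+o(1)] .
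\end{equation}
\end{enumerate}
\end{result}

\begin{proof}
By complex conjugation we may take $k>0$. For $\varpi=0$, Eqs.(\ref{tE}) and (\ref{tn}) are homogeneous. Equation (\ref{jump}) then gives $\delta\E=n=0$ everywhere, and hence $J=0$. Define
\[
\zeta=\int_0^z\frac{dz}{1-s},\qquad \varphi=\psi\exp\left(i\int_0^\zeta\theta\,d\zeta\right).
\]
Both $\varphi$ and $d\varphi/d\zeta$ are continuous at the sheet, and Eq.(\ref{ode}) becomes
\begin{equation}\label{master}
\frac{d^2\varphi}{d\zeta^2}+k^2N\varphi=0 .
\end{equation}
This equation is exact and is regular at both Alfv\'en points.

Since $\nu=-k\lambda U$ has the sign of $U$, we have $Q_+=k\sqrt{N_+}$ and, if $N_->0$, $Q_-=-k\sqrt{N_-}$. The required solution therefore behaves as
\[
\varphi\sim e^{ik\sqrt{N_-}\zeta}\quad(\zeta\to-\infty),\qquad
\varphi\sim c_{\rm out}e^{iQ_+\zeta}+c_{\rm in}e^{-iQ_+\zeta}\quad(\zeta\to+\infty).
\]
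As $N$ is real, $\mathrm{Im}(\bar\varphi\,d\varphi/d\zeta)$ is constant. Hence
\begin{equation}\label{flux}
|c_{\rm out}|^2-|c_{\rm in}|^2=\sqrt{N_-/N_+}>0,
\end{equation}
which proves $\G>1$. If $N_-\le0$, the solution bounded at $-\infty$ is a multiple of a real function. The constant then vanishes and $\G=1$.

(a) We have $\omega>0$, while $\omega_c$ has the sign of $U$. The energy is thus positive at the outer end and negative at the inner end, and Eq.(\ref{npv}) applies. The strict inequality $|c_{\rm out}|>|c_{\rm in}|$ persists for small $\varpi$ by the continuity shown in Section 5.1.

(b) We adapt Visser's estimate for potential scattering \cite{Vi}. Let $c_{\rm out}$ and $c_{\rm in}$ depend on $\zeta$, by variation of constants. They start from $1$ and $0$, satisfy $|c_{\rm out}|^2-|c_{\rm in}|^2=1$, and obey
\[
\frac{dc_{\rm in}}{d\zeta}=-iv\left(c_{\rm in}+c_{\rm out}e^{2iQ_+\zeta}\right),\qquad v=\frac{k(N-N_+)}{2\sqrt{N_+}} .
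\]
The first term changes only the phase. Writing $|c_{\rm in}|=\sinh\Theta$, we get $|d\Theta/d\zeta|\le|v|$. Since $\G=\coth^2\Theta(\infty)$, Eq.(\ref{bound}) follows.

(c) Here $N_\pm=\varepsilon U_+\sim\varepsilon\E/\Lambda$. Let $\tilde\varphi$ be the solution asymptotic to $e^{iQ_+\zeta}$ at $+\infty$. The Wronskian of $\varphi$ and $\tilde\varphi$ is $W=2iQ_+c_{\rm in}$, so Eq.(\ref{flux}) gives $\G-1=4k^2N_+/|W|^2$.

As $\varepsilon\to0$, $N-N_+\to-\mathrm{sech}^2\zeta$ under a uniform exponential bound. The Volterra equations for $\varphi$ and $\tilde\varphi$ have the kernel $\sin Q_+(\zeta-\zeta')/Q_+$, which is bounded by $|\zeta-\zeta'|$. By dominated convergence, these solutions and their derivatives tend to those of the limiting equation. The limits are the Legendre functions $\mathsf{P}_l(\mp\tanh\zeta)$ with $l(l+1)=-k^2$. Their Wronskian has modulus (\cite{DL}, \S14.2)
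\[
\frac2\pi|\sin\pi l|=\frac2\pi\cosh\big(\pi\sqrt{k^2-1/4}\big),
\]
which gives Eq.(\ref{tanh}).
\end{proof}

Equation (\ref{master}) also decides whether waves leave the pair production region. Let $N_\pm>0$, and let a corotating force on the sheet make $\Phi$ jump by $j\neq0$. Away from a resonance $W=0$, the wave reaching the outer end has amplitude $j\varphi(0)/W$. This never vanishes, because a solution with $\mathrm{Im}(\bar\varphi\,d\varphi/d\zeta)\neq0$ has no zeros.

For other frequencies the transport equations cannot be dropped. Their effect on long waves is contained in the single number $H$.

\begin{result}\label{R3}
Let $(\varpi,k)\to0$ along a real ray on which $Q_+$ is real and nonzero and $Q_++Q_-\neq H\varpi$. Then, for any wind,
\begin{equation}\label{long}
R\ \to\ \frac{Q_+-Q_-+H\varpi}{Q_++Q_--H\varpi}.
\end{equation}
The limiting gain exceeds unity if and only if $Q_+(\mathrm{Re}\,Q_--H\varpi)<0$.
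\end{result}

\begin{proof}
Put $\eta=|\varpi|+|k|$ and use the variables $(\psi,\Phi/\eta,\delta\E/\eta,n/\eta)$. The matrix of the system becomes $M_0(z)+\eta M_1(z)$, where $M_0$ and $M_1-M_{1\pm}$ are $O(e^{-c|z|})$. By the argument of Section 5.1, $Y_\pm$ converges to its value for $\eta=0$. The convergence is uniform in the direction of $(\varpi,k)$, also for complex $\varpi$. In the original variables, the limiting equations are
\[
\psi'=0,\qquad n'=0,\qquad \delta\E'=i\varpi P'\psi,\qquad \Phi'=J .
\]
With Eq.(\ref{jump}) and $mP'=\lambda'$, they give $n=0$ and $m\,\delta\E=i\varpi(\lambda+\Lambda)\psi$. Then $J=-(mf\delta\E/X)'$ is a total derivative. Thus, to leading order,
\begin{equation}\label{match}
\psi_\pm=\psi(0),\qquad \Phi_\pm=\Phi(0)\pm i\varpi h_\pm\psi(0).
\end{equation}
Substituting $\psi_+=1+R$, $\Phi_+=iQ_+(R-1)$ and $\Phi_-=-iQ_-\psi_-$ yields Eq.(\ref{long}). The squared moduli of its numerator and denominator differ by $-4Q_+(\mathrm{Re}\,Q_--H\varpi)$.
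\end{proof}

For $k=0$, the denominator in Eq.(\ref{long}) is $(Z_++Z_--H)\varpi$. Its change of sign signals an instability. By a \emph{growing mode} we mean a nonzero solution with $\mathrm{Im}\,\varpi>0$ which decays exponentially at both ends.

\begin{result}\label{R4}
A wind with
\begin{equation}\label{crit}
H>Z_++Z_-
\end{equation}
has a growing mode with $k=0$ and purely imaginary frequency. If $H<Z_++Z_-$, there is no sequence of growing modes with $\eta=|\varpi|+|k|\to0$ and $\mathrm{Im}\,\varpi/\eta$ bounded away from zero.
\end{result}

\begin{proof}
We use the sign argument for an Evans function (see, e.g., \cite{PW}). Let $\mathrm{Im}\,\varpi>0$. We have
\[
Z^2=\frac{w\gamma^2}{X}+1-s>\left(\frac{m\gamma}{X}\right)^2,
\]
so $\mathrm{Im}\,Q>|\mathrm{Im}\,\theta|$ by Eq.(\ref{branch}). At each end, the incoming fast wave therefore grows with $|z|$, while the other three exponents give decay. Denote the growing exponent by $q_\pm$ and put
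\[
\alpha_\pm=\lim_{z\to\pm\infty}e^{-q_\pm z}(\Phi\mp iQ_\pm\psi),\qquad
\Delta=\det\frac{\partial(\alpha_+,\alpha_-)}{\partial(\psi(0),\Phi(0))}.
\]
These limits exist and are continuous in the parameters, again by Gronwall's inequality.

An integrable perturbation of a constant system with these exponents has a three-dimensional space of exponentially decaying solutions, and one solution asymptotic to the growing exponential (\cite{Co}, Ch.~IV). Hence $\alpha_\pm=0$ is equivalent to decay at that end, and growing modes are exactly the zeros of $\Delta$. Equation (\ref{match}) gives
\begin{equation}\label{Dsmall}
\Delta=-i(Q_++Q_--H\varpi)+o(\eta).
\end{equation}
By Eq.(\ref{branch}), the real part of the leading term is at least $(Z_++Z_--H)\,\mathrm{Im}\,\varpi$. This proves the second statement.

For the first, take $k=0$ and $\varpi=i\sigma$ with $\sigma>0$, so that all the equations are real. Replace $J$ by $\tau J$, where $0\le\tau\le1$. The function $\Delta(\sigma,\tau)$ is real and continuous, and Eq.(\ref{Dsmall}) becomes
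\begin{equation}\label{Dtau}
\Delta(\sigma,\tau)=\sigma(Z_++Z_--\tau H)+o(\sigma).
\end{equation}

Suppose that $\Delta(\sigma,\tau)=0$, and take a real decaying solution. Multiply Eq.(\ref{wave}) by $\psi$ and integrate over both half-lines. The terms at the sheet cancel by Eq.(\ref{jump}), and the two terms containing $G^{tz}$ cancel each other. This leaves
\begin{equation}\label{energy}
\int\left[(1-s)\psi'^2+\sigma^2\left(1+\frac{w\gamma^2}{X}\right)\psi^2\right]dz=-\tau\int J\psi\,dz .
\end{equation}
For $\tau=0$ this forces $\psi=0$, and then the whole solution vanishes. Together with Eq.(\ref{Dtau}), it follows that $\Delta(\sigma,0)>0$ for all $\sigma>0$.

Now let $\sigma\ge1$. Let $\|\cdot\|$ be the $L^2$ norm and $K$ a generic constant independent of $\sigma$ and $\tau$. Each transport equation has the form $y'+(\gamma\sigma/U)y=r$ with $y(0^\pm)=0$. Since $U$ has the sign of $z$ and $\gamma>|U|$, Young's inequality gives $\|y\|\le\|r\|/\sigma$. With $L=\|\psi'\|+\sigma\|\psi\|$, we obtain in turn
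\[
\|\delta\E\|\le K\|\psi\|,\qquad \|n\|\le KL,\qquad \|J\|\le KL .
\]
Equation (\ref{energy}) now implies $L^2\le KL^2/\sigma$, which is impossible for large $\sigma$.

For such $\sigma$, $\Delta$ has no zero on $0\le\tau\le1$, and hence $\Delta(\sigma,1)>0$. Under condition (\ref{crit}), Eq.(\ref{Dtau}) gives $\Delta(\sigma,1)<0$ for small $\sigma$. A zero lies in between.
\end{proof}

\section{Conclusion}

We have followed isothermal plasma waves through the whole planar magnetosphere, including the pair production sheet and both Alfv\'en points. A wind which is super-Alfv\'enic at both ends amplifies corotating fast waves of every wavelength. The excess energy is balanced by a wave of negative phase velocity travelling towards the hole. Corotating waves excited at the sheet of such a wind reach the outer end, contrary to the conclusion of \cite{S1} and in line with the numerical indication of \cite{S2}.

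Plasma inertia changes the condition for amplification. For $w=0$, Eq.(\ref{ode}) reduces to $\psi''+[(\omega+\beta k)^2-k^2]\psi=0$. Its Wronskian permits a gain only if $Q_+Q_-<0$, which requires $|\beta_-|>2$. Thus the shift $\tanh z-1$ amplifies no vacuum or force-free wave of this polarization. An arbitrarily small mass loading produces the gain (\ref{tanh}), and by Eq.(\ref{bound}) the gain is unbounded at long wavelengths. The winds (II) with large $\kappa$ amplify waves for every admissible shift, even when $|\beta|<1$ and there is no ergoregion. The energy is drawn from the stationary system as a whole, which includes the motion of the wind.

Negative phase velocity itself does not require rotation. For $\beta=0$, condition (\ref{ergo}) holds whenever the plasma moves faster than the Alfv\'en speed. Moreover, the phase and group velocities never oppose each other, by Eq.(\ref{npv}). These fast waves are therefore not the backward waves of a Veselago medium.

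The instability has a simple interpretation. When the field lines are displaced slowly, the radiated fast waves exert a drag proportional to $Z_++Z_-$. The readjustment of the wind supplies a push proportional to $H$, and the displacement grows if the push is larger. By Result \ref{R1}(III), unstable winds exist for every admissible shift. The winds (I) and (II) lie below the threshold, since $Z_\pm\ge1$.

The results concern perturbations in the $xz$-plane, winds below the fast speed and the injection law (\ref{jump}). Away from corotation, we have a closed expression for the gain only for long waves. Below the threshold we have excluded only the long growing modes described in Result \ref{R4}. Stability at all wavelengths and the extension to the Kerr metric remain open.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

This appendix proves Result \ref{R1}. Regard Eq.(\ref{UP}) as defining $U$ and $P$ as functions of $(\lambda,C)$ for $\lambda<0$, $C\ge0$ and $X>0$. Put $\gamma=\E+CP$. The definition of $U$ gives
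\[
C^2\E^2-\lambda^2U^2=(1-C^2)(1+U^2-\E^2).
\]
Hence $(1-C^2)P=C\E+\lambda U$, which is $P-C\gamma=\lambda U$. Also,
\[
\gamma^2-P^2=\E^2+P(C\E-\lambda U)=1+U^2,
\]
and $\gamma>0$ by continuity from $C=0$. Differentiating these relations gives
\begin{equation}
X\,dP=U\,d\lambda+(\gamma+fP)\,dC .
\end{equation}
The last coefficient is positive, because
\[
U^2(\gamma+fP)=\E(1+P^2)-\gamma(1-U^2)>0 .
\]
This is clear for $U\ge1$. For $U<1$ it follows from $\E>1$, $\gamma^2\le(1+P^2)(1+U^2)$ and $(1+U^2)(1-U^2)^2<1$. Thus $P$, $U$ and $s$ increase with both $\lambda$ and $C$, while $X$ decreases.

Write Eq.(\ref{wind}) as $\mathcal{F}\equiv\lambda+\Lambda-\varepsilon(P+\Lambda U_0)=0$. We have $\mathcal{F}(-\Lambda,0)=0$, $\partial_\lambda\mathcal{F}=1-s$ and $\partial_C\mathcal{F}<0$. Suppose that, for some $\lambda_1\in(-\Lambda,0)$,
\begin{equation}\label{corner}
X>0,\qquad s<1,\qquad \mathcal{F}>0\qquad\text{at }(\lambda_1,C_*).
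\end{equation}
Then $X>0$ and $s<1$ on the rectangle $[-\Lambda,\lambda_1]\times[0,C_*]$, and $\mathcal{F}(-\Lambda,C)\le0<\mathcal{F}(\lambda_1,C)$. There is consequently a unique smooth root $\lambda(C)$ in the rectangle, and it defines a wind. For this wind,
\begin{equation}\label{h}
h_\pm=\frac{(\lambda+\Lambda)(C-\E P)}{\E^2-1+C^2}\qquad\text{at }C=|C_\pm| .
\end{equation}
It remains to check Eq.(\ref{corner}) in the three limits. In each of them, $N(0)=\varepsilon U_0-1<0$.

(I) Choose $\lambda_1$ close to $-\Lambda$. Then Eq.(\ref{corner}) holds for small $\varepsilon$. We have $\lambda+\Lambda=O(\varepsilon)$, so $H\to0$, and $N_\pm>C_\pm^2-1$.

(II) Choose $\lambda_1=-\Lambda/2$. Here $\E^2-1=O(\Lambda^{-4})$. At the corner, $U=O(\Lambda^{-1})$ and $P,s=O(\Lambda^{-2})$, so $\varepsilon(P+\Lambda U_0)=O(\Lambda^{-1})$. This proves Eq.(\ref{corner}) and, by monotonicity, $\lambda+\Lambda=O(\Lambda^{-1})$ along the wind. At $C=|C_\pm|$ we then have $U\sim C/\Lambda$ and $P\to0$, which give the stated limits.

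(III) Put $\lambda=-r\Lambda$ with $1-\varepsilon U_0\le r\le1$. Uniformly in $r$ and $C$,
\[
U\to\frac{U_0}{r},\qquad \frac P\Lambda\to-\frac{U_0}{1+C},\qquad s\to0,\qquad
\frac{\mathcal{F}}\Lambda\to1-r-\frac{\varepsilon U_0C}{1+C}.
\]
Hence Eq.(\ref{corner}) holds at $r=1-\varepsilon U_0$. Since $\E\sim\Lambda U_0$, Eq.(\ref{h}) gives
\[
h_\pm\sim\frac{\varepsilon U_0|C_\pm|}{(1+|C_\pm|)^2}\,\Lambda .
\]
Both $w=\varepsilon/U$ and $(1+P^2)/X$ stay bounded, and so do $Z_\pm$.

\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

This appendix derives Eqs.(\ref{jump}) and (\ref{wave})--(\ref{tn}). Contracting Eq.(\ref{m2}) with the Killing vectors $\partial_t$ and $\partial_x$ gives
\[
wU^a\partial_a\E=\partial_tp+\Box A\,\partial_tA,\qquad
wU^a\partial_aP+\partial_xp+\Box A\,\partial_xA=0 .
\]
The $z$-component follows from these, because $U\neq0$ and the contraction of Eq.(\ref{m2}) with $U^a$ vanishes by Eq.(\ref{m1}).

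In the background, $\Box A=-\lambda'=-mP'$. With $\delta p=0$, linearization yields
\begin{equation}\label{B1}
wD\,\delta\E=-\lambda'\partial_t\psi,\qquad \Box\psi+wD\,\delta P+P'n=0 .
\end{equation}
The first of these is Eq.(\ref{tE}). From $\gamma=\E+CP$ and $\gamma^2=1+P^2+U^2$,
\begin{equation}\label{B2}
\delta\gamma=\delta\E+C\delta P,\qquad \delta U=\frac\gamma U\delta\E-\lambda\,\delta P .
\end{equation}
The perfect MHD condition becomes $D\psi+\delta P-C\delta\gamma-\lambda\delta U=0$, that is,
\begin{equation}\label{B3}
X\,\delta P=f\,\delta\E-D\psi .
\end{equation}
Insert this in the second of Eqs.(\ref{B1}) and use
\[
wD\left(\frac{D\psi}{X}\right)=\nabla_a\left(\frac wXU^aD\psi\right),\qquad
wD\left(\frac{f\delta\E}{X}\right)=m\left(\frac fX\right)'\delta\E-\frac{f\lambda'}{X}\partial_t\psi .
\]
The outcome is Eqs.(\ref{wave}) and (\ref{J}).

Next consider the current $j^a=wU^a$. Using $j^t=j^z\gamma/U$ and $j^a\partial_aA=0$, we find
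\begin{align*}
\delta j^z&=n+m\,\partial_x\psi,\\
\delta j^t&=\gamma n/U+w\gamma\,\partial_x\psi+m\,\delta(\gamma/U),\\
\delta j^x&=\lambda n-m\psi'-w\gamma\,\partial_t\psi .
\end{align*}
The terms in $\psi$ cancel in $\partial_a\delta j^a=0$, leaving $Dn=-mU\partial_t\delta(\gamma/U)$. By Eq.(\ref{B2}),
\[
U\,\delta(\gamma/U)=f\,\delta P-\frac{1+P^2}{U^2}\,\delta\E ,
\]
and Eq.(\ref{B3}) then gives Eq.(\ref{tn}). Conversely, Eqs.(\ref{B2}), (\ref{B3}) and the definition of $n$ recover the full perturbation from any solution of the reduced system.

At the sheet $C=0$, so $\E=\gamma$. Fixing the pressure, Lorentz factor and rate per field line therefore means $\delta p=\delta\E=n=0$. Continuity of $B_z$ and $E_y$ is continuity of $\psi$. At $z=0^\pm$, Eq.(\ref{B3}) gives $\Phi=\psi'+m\delta P$, and Eq.(\ref{T}) gives
\begin{equation}
\delta T^z{}_x=\Phi+(mP-\lambda)\partial_x\psi,\qquad
\delta T^{zz}=-\lambda\Phi+(mU-1)\partial_x\psi .
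\end{equation}
The coefficients $\lambda$, $mP$ and $mU$ are the same on both sides. Both components of momentum are thus conserved across the sheet exactly when $\Phi$ is continuous, which completes Eq.(\ref{jump}).

\end{document}
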